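\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\def\ga{\gamma}
\def\ep{\epsilon}
\def\om{\omega}
\def\La{\Lambda}
\def\pa{\partial}
\def\les{\lesssim}
\def\Lb{\underline{L}}
\def\lb{\underline{\ell}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\N{\mathcal{N}^-}
\def\R{\mathbb{R}}
\def\Sp{\mathbb{S}^2}
\newcommand{\nabb}{\mbox{$\nabla \mkern-13mu /$\,}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Pointwise decay and scattering for subconformal wave equations in $\mathbb{R}^{1+3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study large solutions of the defocusing equation $\Box\phi=|\phi|^{p-1}\phi$ in $\R^{1+3}$ with $2<p<3$ and data in weighted energy spaces. They decay at the linear rate $t^{-1}$ when $p>\frac52$, scatter in the energy space when $p\ge\frac73$, and scatter in $\dot H^s\times\dot H^{s-1}$, $\frac12\le s<1$, for every $p>2$. For compactly supported data and every $p>2$, the rate $t^{-1}$ holds toward null infinity outside a set of directions of Hausdorff dimension less than two. This set is empty when $p\ge1+\sqrt2$. The previous thresholds were $\frac{1+\sqrt{17}}2$ for the linear rate and $2.3542$ for scattering.
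\end{abstract}
\maketitle

\section{Introduction}

We are concerned with the long time behavior of large real valued solutions of
\begin{equation}\label{eq:NLW}
\Box\phi=|\phi|^{p-1}\phi,\qquad \phi(0,x)=\phi_0(x),\quad \pa_t\phi(0,x)=\phi_1(x)
\end{equation}
in $\R^{1+3}$, where $\Box=-\pa_t^2+\Delta$ and $2<p<3$.

Solutions are global, by J\"orgens \cite{Jo} for smooth data and by Ginibre--Velo \cite{GV85} for finite energy data. When $3\le p<5$ the conformal energy stays bounded, and pointwise decay was obtained by Strauss \cite{St}, von Wahl \cite{vW} and Bieli--Szpak \cite{BS}. When $p<3$ this energy may grow. Pecher \cite{Pe}, Ginibre--Velo \cite{GV87} and Hidano \cite{Hi} could tolerate the growth in part of the range.

The strongest results we know of for $2<p<3$ are those of Yang \cite{Y1,Y2}, who used the $r$-weighted estimates of Dafermos--Rodnianski \cite{DR}. To describe them, set $u_+=1+|t-|x||$, $v_+=1+t+|x|$ for $t\ge0$, and
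\begin{gather*}
\cE_{k,\ga}=\sum_{l\le k}\int_{\R^3}(1+|x|)^{\ga+2l}\big(|\nabla^{l+1}\phi_0|^2+|\nabla^l\phi_1|^2\big)dx+\int_{\R^3}(1+|x|)^\ga|\phi_0|^{p+1}dx,\\
\ga_c=\frac{5-p}{p-1},\qquad p_0=\frac{1+\sqrt{17}}2=2.56\ldots
\end{gather*}
The weight $\ga_c$ is the scale invariant one, and $\ga_c\le p-1$ exactly when $p\ge p_0$. Suppose that $\cE_{1,\ga}<\infty$ and $1<\ga<p-1$. The main theorem of \cite{Y2} gives the decay of free waves, $v_+^{-1}u_+^{-(\ga-1)/2}$, if $\ga>\ga_c$. For $2<p\le p_0$ it gives
\begin{equation}\label{eq:Yang}
|\phi|\le Cv_+^{-\frac{3+(p-2)^2}{(p+1)(5-p)}\ga}\,u_+^{-\frac{\ga}{p+1}},
\end{equation}
from which Yang deduced scattering in the energy space for $p>2.3542$. Wei--Yang \cite{WY} later treated $1<p\le2$. They also obtained the decay $t^{1-p}$ of the potential energy for $1<p\le3$ when $\cE_{0,2}<\infty$.

Our first result improves both parts of Yang's theorem.

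\begin{Thm}\label{thm:main}
Let $2<p<3$, $1<\ga\le p-1$ and $\cE_{1,\ga}<\infty$. For $t\ge0$ the solution of \eqref{eq:NLW} satisfies $|\phi|\le C\sqrt{\cE_{1,\ga}}\,W^{-1}$ in each of the following cases:
\begin{itemize}
\item[1.] $\ga\ge\ga_c$ and $W=v_+u_+^{\frac{\ga-1}2}$;
\item[2.] $4-p<\ga<\ga_c$ and $W=v_+u_+^{\frac{\ga+p-4}{3-p}}$;
\item[3.] $\ga<4-p$ and $W=v_+^{\frac{\ga-1}{3-p}}$;
\item[4.] $\ga\le\ga_c$ and $W=(u_+v_+)^{\frac{\ga}{5-p}}$.
\end{itemize}
The constant $C$ depends only on $p$, $\ga$ and $\cE_{0,\ga}$.
\end{Thm}

Scattering needs only the zeroth order norm. Write $\cH^s=\dot H^s\times\dot H^{s-1}$ and $\phi[t]=(\phi(t),\pa_t\phi(t))$, and let $\mathbf L(t)$ be the free wave group.

\begin{Thm}\label{thm:scat}
Let $2<p<3$, $1<\ga\le p-1$ and $\cE_{0,\ga}<\infty$. There are $(\phi_0^\pm,\phi_1^\pm)\in\cH^1$ such that
\[
\lim_{t\to\pm\infty}\|\phi[t]-\mathbf L(t)(\phi_0^\pm,\phi_1^\pm)\|_{\cH^s}=0\qquad\text{for all }\ 1-\tfrac\ga2<s<1.
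\]
If $\ga\ge\frac{5-p}2$, which is possible exactly when $p\ge\frac73$, this also holds for $s=1$.
\end{Thm}

Some comments are in order.

\begin{Remark}
With $\ga=p-1$, Theorem \ref{thm:main} gives $\|\phi(t)\|_{L^\infty}\le C(1+t)^{-\delta}$, where
\[
\delta=\tfrac{p-1}{5-p}\quad(2<p\le\tfrac73),\qquad \delta=\tfrac{p-2}{3-p}\quad(\tfrac73\le p<\tfrac52),\qquad \delta=1\quad(p>\tfrac52).
\]
At $p=\frac52$ every $\delta<1$ is allowed, whereas \eqref{eq:Yang} gives $\delta<\frac{39}{70}$. Both exponents in case 4 exceed those in \eqref{eq:Yang}, and case 1 adds the endpoints $\ga=\ga_c$, $\ga=p-1$ and $p=p_0$. For $p>\frac52$ no nonzero solution decays faster than $t^{-1}$; see Remark \ref{rem:sharp}.
\end{Remark}

\begin{Remark}
Theorem \ref{thm:scat} covers the whole short range regime $p>2$, in analogy with the theorem of Tsutsumi--Yajima \cite{TY} for the Schr\"odinger equation. For $p\le2$ scattering in the energy space is known to fail in general \cite{Gl}. The condition $\ga>\frac{5-p}2$ appears for $3<p<5$ in the work of Shen \cite{Sh}. Yang \cite{Y1} conjectured that his scattering theorem in $d$ dimensions holds for $p>1+\frac4d$, that is, $p>\frac73$ here. We reach this value for the energy norm. His statement also involves the critical Sobolev norm, for which we obtain no new range of $p$.
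\end{Remark}

For compactly supported data we can go further.

\begin{Thm}\label{thm:cpt}
Let $2<p<3$, and let $\phi_0,\phi_1$ be smooth and supported in $\{|x|\le R\}$, $R\ge1$.
\begin{itemize}
\item[1.] If $p<1+\sqrt2$, there is a set $\Sigma\subset\Sp$ of Hausdorff dimension at most $\frac{2(1+2p-p^2)}{p-1}<2$ such that $v_+|\phi|$ is bounded on $\{t\ge0,\ t-x\cdot\theta\le U\}$ for every $\theta\notin\Sigma$ and every $U$.
\item[2.] If $p\ge1+\sqrt2$, then $v_+|\phi|$ is bounded on $\{t\ge0,\ t-|x|\le U\}$ for every $U$.
\item[3.] If $\|\phi_0\|_{H^2}+\|\phi_1\|_{H^1}\le E$, there is $p_1=p_1(R,E)<p_0$ such that for $p_1<p<3$
\begin{equation}\label{eq:tail}
|\phi|\le C(p,R,E)\,v_+^{-1}u_+^{2-p},\qquad t\ge0.
\end{equation}
\end{itemize}
\end{Thm}

\begin{Remark}
The rate \eqref{eq:tail} is the one known for small data when $p>1+\sqrt2$ \cite{John} and for large data when $3\le p<5$ \cite{BS}. For $p>p_0$ it follows from \cite{Y2} by a routine iteration, so the content of part 3 is the range $p_1<p\le p_0$. One would like to have \eqref{eq:tail} for all $p>1+\sqrt2$ and data of any size, and scattering in the energy space for all $p>2$. We neither prove nor disprove these two statements.
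\end{Remark}

We turn to the ideas of the proofs. As in \cite{Y2}, which in turn draws on Eardley--Moncrief \cite{EM}, we insert a bound for the flux of potential energy through backward light cones into the representation formula. We obtain this bound from the multiplier
\[
r\big(1+\max\{t,r\}\big)^{\ga-1}(\pa_t+\pa_r).
\]
Its bulk term has the good sign up to and including $\ga=p-1$, so no spacetime estimate is needed beforehand. Wei--Yang \cite{WY} achieved such a sign with a different, nonradial, multiplier.

We then split the nonlinearity according to the size of $\phi$. Large values are controlled by the flux and small values by the weighted supremum that we want to estimate. This supremum enters with a power less than one, so neither smallness nor Gronwall's inequality is needed. Null coordinates on the cone let us treat the interior and exterior regions together.

For Theorem \ref{thm:cpt} we localize the flux. Localization in angle and a covering argument in the manner of \cite{CKN} give the exceptional set. Localization in scale and a pigeonhole argument, in the spirit of \cite{Tao,CH}, allow us to pass $p_0$. For Theorem \ref{thm:scat} we compare $\phi$ with its radiation field, and then show that no energy escapes to infinite frequency when $\ga\ge\frac{5-p}2$.

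Section 2 fixes notation and Section 3 contains the energy estimates. Theorem \ref{thm:main} is proved in Section 4, Theorem \ref{thm:cpt} in Sections 5 and 6, and Theorem \ref{thm:scat} in Section 7.

\section{Preliminaries and notations}

By time reversal we consider only $t\ge0$. Put $r=|x|$, $\om=x/r$ and
\[
u=t-r,\quad v=t+r,\quad L=\pa_t+\pa_r,\quad \Lb=\pa_t-\pa_r,\quad \rho=1+\max\{t,r\}.
\]
Then $u_+\le v_+$ and $\rho\le v_+\le2\rho$. We write $\psi=r\phi$, $F=|\phi|^{p-1}\phi$, $\nabb=r^{-1}\nabla_\om$ and $\cE=\cE_{0,\ga}$. Throughout, $2<p<3$ and $1<\ga\le p-1$. Until the end of Section 4, implicit constants depend only on $p$ and $\ga$.

We prove the a priori estimates for data in $C_c^\infty$. The solution is then $C^2$ and compactly supported at each time \cite{Jo}. Such data are dense for the norms above, by Hardy's inequality
\begin{equation}\label{eq:hardy}
\int(1+r)^\ga r^{-2}\phi_0^2\,dx\les\int(1+r)^\ga|\nabla\phi_0|^2dx.
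\end{equation}
The solution depends continuously on the data in $C([0,T];\cH^1)$. Hence Theorem \ref{thm:main} and Lemma \ref{lem:slices} below extend to general data.

Fix $q=(t_0,x_0)$, and let $r_0,u_0,v_0,u_{0+},v_{0+}$ be the values of $r,u,v,u_+,v_+$ at $q$. By continuity we may assume $x_0\ne0$. Let $\tilde r=|x-x_0|$, $\tilde\om=(x-x_0)/\tilde r$ and $\tau=\om\cdot\tilde\om$. The backward cone is $\N(q)=\{\tilde r=t_0-t,\ t\ge0\}$, and $\mathcal J^-(q)$ is the region it encloses. If $\phi^{lin}$ is the free wave with the same data, then
\begin{equation}\label{eq:rep}
\phi(q)=\phi^{lin}(q)-\frac1{4\pi}\int_{\N(q)}F\,d\mu,\qquad d\mu=\tilde r\,d\tilde r\,d\tilde\om.
\end{equation}
Following John \cite{John}, we parametrize $\N(q)$ by $u$, $v$ and the angle $\vartheta$ around the axis $\R x_0$. They range over $|u_0|\le v\le v_0$, $-v\le u\le u_0$, $0\le\vartheta<2\pi$. Set $\xi=u_0-u$ and $\eta=v_0-v$. The law of cosines gives
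\begin{equation}\label{eq:cone}
d\mu=\frac{v-u}{4r_0}\,du\,dv\,d\vartheta,\qquad 2\tilde r=\xi+\eta,\qquad 2r\tilde r(1+\tau)=\xi(v_0-u).
\end{equation}
Note that $v_0-u=\xi+2r_0$.

We need three elementary bounds. Since $u\ge-v$, on $\N(q)$ we have
\begin{equation}\label{eq:el1}
v-u\le2v,\qquad \frac{v-u}{v_0-u}\le\frac{2v}{v_0+v}\le\frac{2v_+}{v_{0+}}.
\end{equation}
The interval $[|u_0|,v_0]$ has length at most $2r_0$, and either $v_{0+}\le2u_{0+}$ or $r_0\ge v_{0+}/4$. Therefore
\begin{equation}\label{eq:el2}
\frac1{r_0}\int_{|u_0|}^{v_0}v_+^c\,dv\les\begin{cases}v_{0+}^c,&c>-1,\\ v_{0+}^{-1}u_{0+}^{c+1},&c<-1.\end{cases}
\end{equation}
Finally, splitting at $|u|=2u_{0+}$ gives
\begin{equation}\label{eq:el3}
\int_{\xi\ge u_{0+}/2}\xi^{-j}u_+^{-c}\,du\les u_{0+}^{1-j-c},\qquad j\ge1,\quad 0<c<1.
\end{equation}

The following linear estimate is standard.

\begin{Lem}\label{lem:lin}
We have $|\phi^{lin}|\les\sqrt{\cE_{1,\ga}}\,v_+^{-1}u_+^{-(\ga-1)/2}$.
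\end{Lem}
\begin{proof}
Normalize so that $\cE_{1,\ga}\le1$. By Kirchhoff's formula it suffices to bound the averages of $t_0|\phi_1|$, $t_0|\nabla\phi_0|$ and $|\phi_0|$ over $\mathcal S=\{|x-x_0|=t_0\}$. Take a dyadic partition of unity $\chi_\lambda$ supported in $1+r\sim\lambda$. A piece that meets $\mathcal S$ has $\lambda\gtrsim u_{0+}$ and $\max\{\lambda,t_0\}\gtrsim v_{0+}$.

If $h=\chi_\lambda\phi_1$ or $h=\chi_\lambda\nabla\phi_0$, then $\|\nabla h\|_{L^2}\les\lambda^{-1-\ga/2}$. Integration along rays from $x_0$ gives
\[
\frac1{t_0}\int_{\mathcal S}|h|\le t_0\int_{\tilde r\ge t_0}\frac{|\nabla h|}{\tilde r^2}dx\les\min\{\lambda^{\frac32}t_0^{-1},t_0^{\frac12}\}\|\nabla h\|_{L^2}\les\lambda^{\frac{1-\ga}2}v_{0+}^{-1}.
\]
By Sobolev embedding and \eqref{eq:hardy}, $|\chi_\lambda\phi_0|\les\lambda^{-(1+\ga)/2}$. Its support covers a fraction $\les\lambda/v_{0+}$ of $\mathcal S$, so its average obeys the same bound. Now sum over $\lambda\gtrsim u_{0+}$.
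\end{proof}

\section{Weighted energy estimates through backward light cones}

We use the densities
\[
\ell=|L\psi|^2,\qquad\lb=|\Lb\psi|^2,\qquad k=|\nabb\psi|^2,\qquad g=\tfrac2{p+1}r^2|\phi|^{p+1},
\]
and, on $\N(q)$, the weights
\[
w_1=v_+^{\ga-1}\xi(v_0-u),\qquad w=w_1+\mathbf 1_{\{\xi\le u_{0+}/2\}}u_{0+}^\ga(\xi+\eta).
\]

\begin{Prop}\label{prop:flux}
For all $q$, $t\ge0$, $U\ge1$ and $u_1\in\R$,
\begin{align}
\int_{\N(q)}w|\phi|^{p+1}d\mu&\les\cE,\label{eq:flux}\\
\int_{\{t\}\times\R^3}\big(v_+^\ga(\ell+k+g)+U^\ga\mathbf 1_{\{u_+\ge U\}}\lb\big)\,dr\,d\om&\les\cE,\label{eq:slice}\\
\int_{\{u=u_1\}}(1+r)^\ga\ell\,dr\,d\om&\les\cE,\label{eq:out}\\
\iint\rho^{\ga-1}(\ell+k+r^{-2}\psi^2)\,dt\,dr\,d\om&\les\cE.\label{eq:bulk}
\end{align}
\end{Prop}

\begin{proof}
The equation reads $L\Lb\psi-r^{-2}\Delta_\om\psi+r^{1-p}|\psi|^{p-1}\psi=0$. Multiplying by $2L\psi$ and by $2\Lb\psi$ gives
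\begin{align*}
\Lb\ell+L(k+g)-2r^{-2}\operatorname{div}_\om(L\psi\nabla_\om\psi)&=-r^{-1}(2k+(p-1)g),\\
L\lb+\Lb(k+g)-2r^{-2}\operatorname{div}_\om(\Lb\psi\nabla_\om\psi)&=r^{-1}(2k+(p-1)g).
\end{align*}
Let $f(t,r)\ge0$ and $b(u)\ge0$ be locally Lipschitz, and put $a=rf+b$, $X=aL+b\Lb$. The two identities show that the vector field
\[
J=r^{-2}\big[(b\lb+a(k+g))L+(a\ell+b(k+g))\Lb-2(X\psi)\nabb\psi\big]
\]
has spacetime divergence $-r^{-2}D$, where
\begin{equation}\label{eq:D}
D=(f-r\Lb f-2b')\ell+(f-rLf-2b')k+((p-2)f-rLf-2b')g.
\end{equation}
The radial component of $r^2J$ is $b(\lb-\ell)+rf(k+g-\ell)=O(r)$, so the axis contributes no flux.

Let $\nu\in\R^3$ with $|\nu|\le1$, and put $\nu_r=\nu\cdot\om$. The part of $\nu$ orthogonal to $\om$ has squared length at most $(1+\nu_r)(1-\nu_r)$. By Cauchy--Schwarz the terms with derivatives of $\psi$ therefore have a sign, and
\begin{equation}\label{eq:pos}
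r^2(dt+\nu\cdot dx)(J)\ge\big(a(1+\nu_r)+b(1-\nu_r)\big)g.
\end{equation}
On $\N(q)$ we have $\nu=\tilde\om$ and $dx=\tilde r\,d\mu$. By \eqref{eq:cone}, the flux of $J$ through $\N(q)$ is at least
\begin{equation}\label{eq:conef}
\frac1{p+1}\int_{\N(q)}\big(f\xi(v_0-u)+2b(\xi+\eta)\big)|\phi|^{p+1}d\mu.
\end{equation}

For a parameter $V\ge1$ we choose
\[
f=\rho^{\ga-1}+\min\{\rho,V\}^{\ga-1},\qquad
b=\begin{cases}u_+^\ga,&u\le0,\\ 1,&0\le u\le V,\\ 1+\frac{p-2}2V^{\ga-1}\min\{u-V,V\},&u\ge V.\end{cases}
\]
Since $r\le\rho$ and $|L\rho|,|\Lb\rho|\le1$, the first term of $f$ contributes at least
\begin{equation}\label{eq:Dpos}
(2-\ga)\rho^{\ga-1}(\ell+k)+(p-1-\ga)\rho^{\ga-1}g\ge0
\end{equation}
to $D$. The second term has the same property where $\rho<V$. Where $\rho>V$ it contributes at least $(p-2)V^{\ga-1}(\ell+k+g)$. This absorbs the terms with $b'$, because $2b'\le(p-2)V^{\ga-1}$ and $b'>0$ only where $\rho>u>V$. Hence $D\ge(2-\ga)\rho^{\ga-1}(\ell+k)$.

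At $t=0$ we have $a+b\les(1+r)^\ga$. By \eqref{eq:hardy} the initial flux is $\les\cE$, uniformly in $V$. Note also that $b\ge1$ everywhere and $b\gtrsim V^\ga$ on $\{u\ge\frac32V\}$.

Apply the divergence theorem on $\mathcal J^-(q)$ with $V=\max\{1,u_0/4\}$. Then $b\gtrsim u_{0+}^\ga$ on $\{0\le\xi\le u_{0+}/2\}$, and \eqref{eq:flux} follows from \eqref{eq:conef}.

On a time slice the flux density is $a(\ell+k+g)+b(\lb+k+g)$. The choice $V=\max\{1,t/3\}$ gives $a\gtrsim v_+^\ga$. The choice $V=\max\{1,U/2\}$ gives $b\gtrsim U^\ga$ on $\{u_+\ge U\}$. This proves \eqref{eq:slice}. On $\{u=u_1\}$ the flux density is $2a\ell+2b(k+g)$, which gives \eqref{eq:out}.

The lower bound for $D$ controls $\ell$ and $k$ in \eqref{eq:bulk}. For the last term, integrate
\[
L(\rho^{\ga-1}r^{-1}\psi^2)\le-(2-\ga)\rho^{\ga-1}r^{-2}\psi^2+2\rho^{\ga-1}r^{-1}|\psi||L\psi|
\]
over a time slab, and use Cauchy--Schwarz and \eqref{eq:hardy}.
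\end{proof}

The flux can be localized.

\begin{Lem}\label{lem:loc}
Let $\chi(u,v)\ge0$ be Lipschitz and vanish on the support of the data at $t=0$. Then
\[
\int_{\N(q)}\chi w_1|\phi|^{p+1}d\mu\les\iint_{\mathcal J^-(q)}r\rho^{\ga-1}\big(\max\{\pa_v\chi,0\}(k+g)+\max\{\pa_u\chi,0\}\ell\big)\,dt\,dr\,d\om.
\]
\end{Lem}
\begin{proof}
Take $f=\rho^{\ga-1}$ and $b=0$. Then $D\ge0$ by \eqref{eq:Dpos}, and $r^2J(\chi)=2rf\big(\pa_v\chi\,(k+g)+\pa_u\chi\,\ell\big)$. Apply the divergence theorem to $\chi J$.
\end{proof}

\section{Decay estimates and proof of Theorem \ref{thm:main}}

Suppose that $|\phi|\le M/W$. For any positive weight $\varpi$ and any $\La>0$, distinguishing whether $|\phi|\ge\La/\varpi$ gives
\begin{equation}\label{eq:split}
|\phi|^p\le\La^{-1}\varpi|\phi|^{p+1}+\min\{\La/\varpi,\,M/W\}^p.
\end{equation}

\begin{Lem}\label{lem:key}
Let $W=v_+^Au_+^B$, where $B=0$ or $0<B(p-1)<1$. Let $\Gamma\subset\N(q)$ be a set on which $|\phi|\le M/W$, and let $\int_\Gamma w_1|\phi|^{p+1}d\mu\le\mathcal F$. Then
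\[
\Big(\int_\Gamma|\phi|^pd\mu\Big)^2\les\mathcal FM^{p-1}v_{0+}^{-1}u_{0+}^{-B(p-1)}\cdot\frac1{r_0}\int_{|u_0|}^{v_0}v_+^{2-\ga-A(p-1)}dv.
\]
In particular, if $A=1$ and $\ga>4-p$, then
\begin{equation}\label{eq:A1}
\Big(W(q)\int_\Gamma|\phi|^pd\mu\Big)^2\les\mathcal FM^{p-1}u_{0+}^{B(3-p)-(\ga+p-4)}.
\end{equation}
\end{Lem}
\begin{proof}
Fix $v$ and put $m=Mv_+^{-A}u_{0+}^{-B}$. We claim that
\begin{equation}\label{eq:inner}
\int_{-v}^{u_0}\min\{\La/w_1,M/W\}^p(v_0-u)\,du\les\La v_+^{1-\ga}m^{p-1}.
\end{equation}
Where $\xi\le u_{0+}/2$, and everywhere if $B=0$, we have $M/W\les m$. Use the variable $y=\xi(\xi+2r_0)$, for which $(v_0-u)d\xi\le dy$. This part of the integral is
\[
\les\int_0^\infty\min\{\La v_+^{1-\ga}y^{-1},m\}^pdy\les\La v_+^{1-\ga}m^{p-1}.
\]
On the rest, the integrand is at most $\La v_+^{1-\ga}\xi^{-1}(M/W)^{p-1}$, and \eqref{eq:el3} applies with $j=1$. This proves \eqref{eq:inner}.

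By \eqref{eq:cone} and \eqref{eq:el1}, $d\mu\les r_0^{-1}v_+v_{0+}^{-1}(v_0-u)\,du\,dv\,d\vartheta$. So \eqref{eq:split} with $\varpi=w_1$ yields
\[
\int_\Gamma|\phi|^pd\mu\les\La^{-1}\mathcal F+\La M^{p-1}v_{0+}^{-1}u_{0+}^{-B(p-1)}\cdot\frac1{r_0}\int_{|u_0|}^{v_0}v_+^{2-\ga-A(p-1)}dv.
\]
Optimizing in $\La$ proves the first assertion. The second follows from \eqref{eq:el2} with $c=3-p-\ga<-1$.
\end{proof}

We now prove Theorem \ref{thm:main}. Fix $T$, and let $M=\sup_{0\le t\le T}W|\phi|$, which is finite. Let $t_0\le T$. The inequality $\ga\le\ga_c$ is equivalent to each of
\[
\frac{\ga+p-4}{3-p}\le\frac{\ga-1}2,\qquad\frac{2\ga}{5-p}\le\frac{\ga+1}2.
\]
Hence $W\le v_+u_+^{(\ga-1)/2}$ in all four cases, and $W|\phi^{lin}|\les\sqrt{\cE_{1,\ga}}$ by Lemma \ref{lem:lin}.

\medskip
\emph{Cases 1 and 2.} Since $\ga_c-(4-p)=\frac{(3-p)^2}{p-1}>0$, we have $\ga>4-p$ in both cases. Here $A=1$ and
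\[
B=\min\Big\{\frac{\ga-1}2,\frac{\ga+p-4}{3-p}\Big\}\in\big(0,\tfrac12\big).
\]
So the exponent in \eqref{eq:A1} is nonpositive. From \eqref{eq:rep} and \eqref{eq:flux} we get
\begin{equation}\label{eq:M}
M\les\sqrt{\cE_{1,\ga}}+\cE^{\frac12}M^{\frac{p-1}2}.
\end{equation}
As $p<3$, this gives $M\les\sqrt{\cE_{1,\ga}}+\cE^{1/(3-p)}$ uniformly in $T$. The stated bound follows because $\cE\le\cE_{1,\ga}$ and $\frac1{3-p}>\frac12$.

\medskip
\emph{Case 3.} Now $B=0$ and $A=\frac{\ga-1}{3-p}$. The exponent $2-\ga-A(p-1)$ equals $1-2A$, which exceeds $-1$ because $\ga<4-p$. By \eqref{eq:el2} the right side in Lemma \ref{lem:key} is $\les\cE M^{p-1}v_{0+}^{-2A}$. Thus \eqref{eq:M} holds again.

\medskip
\emph{Case 4.} Put
\[
m=M/W(q),\qquad Z^2=(u_{0+}v_{0+})^\ga=W(q)^{5-p},\qquad c=\frac{\ga(p-2)}{5-p}.
\]
We have $\ga\le\min\{p-1,\ga_c\}\le p_0-1<\frac85$, so $0<c<\frac45$ and $2\ga+c<4$. We claim that
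\begin{equation}\label{eq:I}
\int_{\N(q)}\min\{\La/w,M/W\}^pd\mu\les\La^2m^{p-2}Z^{-2}.
\end{equation}
The integrand is at most $\La^2w^{-2}M^{p-2}(u_+v_+)^{-c}$, and $d\mu\les r_0^{-1}v_+\,du\,dv\,d\vartheta$.

Where $\xi\ge u_{0+}/2$, we have $v_0-u\gtrsim v_{0+}$ and so $w\gtrsim v_{0+}v_+^{\ga-1}\xi$. By \eqref{eq:el2} and \eqref{eq:el3} this part is
\[
\les\frac{\La^2M^{p-2}}{v_{0+}^2r_0}\int_{|u_0|}^{v_0}v_+^{3-2\ga-c}dv\int_{\xi\ge u_{0+}/2}\xi^{-2}u_+^{-c}du\les\La^2m^{p-2}v_{0+}^{1-2\ga}u_{0+}^{-1}\le\La^2m^{p-2}Z^{-2}.
\]

Now let $\xi\le u_{0+}/2$, so that $u_+\sim u_{0+}$. If $r_0\le u_{0+}$, then $v_+\sim v_{0+}\sim u_{0+}$ and $w\gtrsim Z\tilde r$. Since $p>2$, the contribution is
\[
\les\int_0^\infty\min\Big\{\frac\La{Z\tilde r},m\Big\}^p\tilde r\,d\tilde r\les\La^2m^{p-2}Z^{-2}.
\]
If $r_0>u_{0+}$, then $r_0\sim v_{0+}$ and $w\gtrsim v_{0+}v_+^{\ga-1}\xi+u_{0+}^\ga\eta$. The part with $\eta\le v_{0+}/2$ has $v_+\sim v_{0+}$ and contributes
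\[
\les\int_0^\infty\!\!\int_0^\infty\min\Big\{\frac\La{v_{0+}^\ga\xi+u_{0+}^\ga\eta},m\Big\}^pd\xi\,d\eta\les\La^2m^{p-2}Z^{-2}.
\]
Since $\ga+c<3$, the part with $\eta\ge v_{0+}/2$ contributes
\[
\les\frac{\La^2M^{p-2}}{v_{0+}^3u_{0+}^c}\int_0^{v_0}v_+^{1-c}\int_0^\infty\frac{d\xi}{(v_+^{\ga-1}\xi+u_{0+}^\ga)^2}\,dv\les\La^2m^{p-2}Z^{-2}.
\]
This proves \eqref{eq:I}.

Use \eqref{eq:split} with $\varpi=w$, together with \eqref{eq:flux}, and optimize in $\La$:
\[
\int_{\N(q)}|\phi|^pd\mu\les(\cE^2m^{p-2}Z^{-2})^{\frac13}=\cE^{\frac23}M^{\frac{p-2}3}W(q)^{-1}.
\]
Hence $M\les\sqrt{\cE_{1,\ga}}+\cE^{2/(5-p)}$. Since $\frac2{5-p}>\frac12$, this completes the proof of Theorem \ref{thm:main}. \qed

\section{The solution near null infinity}

We prove parts 1 and 2 of Theorem \ref{thm:cpt}. Take $\ga=p-1$ and
\[
d=\max\Big\{0,\frac{2(1+2p-p^2)}{p-1}\Big\}.
\]
Then $d<2$, and $d=0$ exactly when $p\ge1+\sqrt2$. The solution vanishes on $\{u\le-R\}$. In this section constants may also depend on the data, on $U$ and on $\theta$.

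Suppose first that $d>0$. Define measures on $\Sp$ by
\[
\nu_j(\Omega)=2^{-j}\iint_{2^{j-1}\le v\le2^j}\int_\Omega r\rho^{\ga-1}(k+g)\,d\om\,dr\,dt.
\]
By \eqref{eq:slice}, $\nu_j(\Sp)\les1$. For $N\in\mathbb N$ let
\[
\Sigma_{j,N}=\big\{\theta:\ \nu_j(\{|\om-\theta|\le N2^{-j/2}\})>2^{-jd/2}\big\},\qquad\Sigma=\bigcup_N\limsup_{j\to\infty}\Sigma_{j,N}.
\]
A disjoint family of such caps with centers in $\Sigma_{j,N}$ has $\les2^{jd/2}$ members. So $\Sigma_{j,N}$ is covered by $\les2^{jd/2}$ caps of radius $3N2^{-j/2}$. Since $\sum_j2^{j(d-d')/2}<\infty$ for $d'>d$, the set $\Sigma$ has Hausdorff dimension at most $d$.

Fix $U\ge1$. If $d>0$, let $H=\{t\ge0,\ t-x\cdot\theta\le U\}$ with $\theta\notin\Sigma$. If $d=0$, let $H=\{t\ge0,\ u\le U\}$. In both cases $H\subset\{u\le U\}$, and $H$ contains the past of each of its points.

\begin{Lem}
There is $j_0$, with $2^{j_0}\ge4(U+R)$, such that for all $q\in H$ and $j\ge j_0$,
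\begin{equation}\label{eq:good}
\int_{\N(q)\cap\{v\ge2^j\}}w_1|\phi|^{p+1}d\mu\les2^{-jd/2}.
\end{equation}
\end{Lem}
\begin{proof}
For $d=0$ this is \eqref{eq:flux}. For $d>0$ apply Lemma \ref{lem:loc} with a cutoff $\chi(v)$ that increases linearly from $0$ to $1$ on $[2^{j-1},2^j]$. At points of $H$ with $u\ge-R$ and $v\ge2^{j-1}$ we have $r(1-\om\cdot\theta)\le U+R$ and $r\ge2^{j-3}$. Thus $|\om-\theta|\le N2^{-j/2}$ for any integer $N\ge4\sqrt{U+R}$. The left side of \eqref{eq:good} is therefore bounded by a constant times the $\nu_j$ measure of this cap. Finally, $\theta\notin\Sigma_{j,N}$ for all large $j$.
\end{proof}

Let $H_n=H\cap\{u\le-R+n\delta\}$, where $\delta\in(0,1)$ will be chosen independently of $n$. We show by induction that $v_+|\phi|$ is bounded on $H_n$. This is trivial for $n=0$, and $H_n=H$ for large $n$. Assume it for $n$, and set
\[
m_j=\sup\{v_+|\phi|:\ (t,x)\in H_{n+1},\ v\le2^j\}<\infty.
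\]

Let $q\in H_{n+1}$ with $2^{j_0}\le v_0\le2^j$. Then $v_0-u\ge2r_0\gtrsim v_0$. The measure $d\mu'=v_0\,d\mu$ satisfies $d\mu'\les v\,du\,dv\,d\vartheta$. Since $\int v_+^{1-p}dv<\infty$, the part of $\N(q)$ in $H_n\cup\{v\le2^{j_0}\}$ contributes at most a constant $C_n$ to $\int|\phi|^pd\mu'$.

On the rest of the cone we have $\xi\le\delta$. Let $\Gamma_i$ be its portion with $2^i\le v\le2^{i+1}$, for $j_0\le i<j$. H\"older's inequality and \eqref{eq:good} give
\begin{align*}
\int_{\Gamma_i}|\phi|^pd\mu'&\le2^{-i}m_{i+1}\Big(\int_{\Gamma_i}2^{i(p-2)}\xi|\phi|^{p+1}d\mu'\Big)^{\frac{p-1}{p+1}}\Big(\int_{\Gamma_i}(2^{i(p-2)}\xi)^{-\frac{p-1}2}d\mu'\Big)^{\frac2{p+1}}\\
&\les m_{i+1}\,\delta^{\frac{3-p}{p+1}}\,2^{\frac i{p+1}(1+2p-p^2-\frac{p-1}2d)}\le m_{i+1}\,\delta^{\frac{3-p}{p+1}}.
\end{align*}
By \eqref{eq:rep} and Lemma \ref{lem:lin},
\[
m_j\le C_n'+\ep\sum_{i=j_0+1}^jm_i,\qquad\ep=C\delta^{\frac{3-p}{p+1}},
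\]
where $C$ is independent of $n$ and $\delta$. Choose $\delta$ so small that $\ep<1$ and $(1-\ep)^{-p}<2^{p-2}$. The last inequality then gives $m_j\le C_n''(1-\ep)^{-j}$.

With this information, the direct estimate $\int_{\Gamma_i}|\phi|^pd\mu'\les m_{i+1}^p2^{i(2-p)}$ is summable in $i$. Using \eqref{eq:rep} once more, we conclude that $\sup_jm_j<\infty$. This closes the induction. \qed

\section{The solution in the interior region for $p$ near $p_0$}

We prove part 3 of Theorem \ref{thm:cpt}. Let $\ga=p-1$ and $p\ge2.55$. Constants may now depend on $R$ and $E$. All of them, including those of Theorem \ref{thm:main}, are uniform for $2.55\le p\le p_0$. Put
\[
\alpha=\frac{3-p}{p-1},\qquad\sigma=1-p\alpha=\frac{p^2-2p-1}{p-1}>0,\qquad m(u)=\sup_{t-r=u}v_+|\phi|,\qquad n(u)=u_+^\alpha m(u).
\]
By Theorem \ref{thm:main}, $m$ is bounded. For $u_0>R$ we have $\phi^{lin}(q)=0$ by Huygens' principle. So \eqref{eq:rep}, \eqref{eq:cone} and \eqref{eq:el2} give
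\begin{equation}\label{eq:mn}
m(u_0)\les u_0^{2-p}\int_{-R}^{u_0}m^p\,du,\qquad\text{that is,}\qquad n(u_0)\les u_0^{-\sigma}\int_{-R}^{u_0}u_+^{\sigma-1}n^p\,du.
\end{equation}

\emph{Step 1: eventual smallness suffices.} Suppose that $n\le2\ep$ on $[T,\infty)$, with $T\ge R$. Then $y=u^{p-2}m$ satisfies
\[
y(u_0)\le C_T+C\ep^{p-1}\int_T^{u_0}\frac{y(u)}u\,du.
\]
Gronwall's inequality gives $m\le C_T'u^{2-p+C\ep^{p-1}}$. Since $p(p-2)>1$, the function $m^p$ is integrable if $\ep$ is small, and \eqref{eq:mn} then gives \eqref{eq:tail}.

If $p>p_0$, Theorem \ref{thm:main} gives $n\les u_+^{\alpha-(p-2)/2}\to0$, and we are done. From now on let $p\le p_0$. Theorem \ref{thm:main} then gives $n\le C_0u_+^\kappa$ with $\kappa=\frac{\ga_c-\ga}{3-p}$. Thus
\begin{equation}\label{eq:Tstar}
n\le2C_0\quad\text{and}\quad u_+^{\ga_c-\ga}\le2\qquad\text{for }u_+\le T_*=2^{1/\kappa}.
\end{equation}
Here $T_*\to\infty$ as $p\to p_0$, and $T_*=\infty$ at $p=p_0$.

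\medskip
\emph{Step 2: smallness on a long interval persists.} Suppose that $n\le\ep$ on $[T,\La T]$, where $T\ge R$ and $1+\La T\le T_*$. For $u_0\ge\La T$, \eqref{eq:mn} and \eqref{eq:Tstar} give
\[
n(u_0)\le C\La^{-\sigma}+Cu_0^{-\sigma}\int_T^{u_0}u^{\sigma-1}n^p\,du.
\]
The right side is continuous in $u_0$. It is at most $C\La^{-\sigma}+C(2\ep)^p/\sigma$ as long as $n\le2\ep$ on $[T,u_0]$. Fix $\ep$ small enough for Step 1 and so that the second term is at most $\ep/2$. Then fix $\La$ so that the first term is at most $\ep/2$. A continuity argument gives $n\le\ep$ on $[T,\infty)$.

\medskip
\emph{Step 3: such an interval exists.} Let $K\ge2$, $T\ge KR$, $1+\La T\le T_*$ and $u_0\in[T,\La T]$. By the computation leading to \eqref{eq:mn}, the parts of $\N(q)$ with $u\le u_0/K$ and with $v\ge Ku_0$ contribute $\les K^{-\sigma}$ and $\les K^{2-p}$ to $n(u_0)$.

Call the remaining part $\Gamma$. Apply Lemma \ref{lem:loc} with $\chi=\chi_1(u)\chi_2(v)$, where $\chi_1$ increases linearly from $0$ to $1$ on $[\frac{u_0}{2K},\frac{u_0}K]$ and $\chi_2$ decreases from $1$ to $0$ on $[Ku_0,2Ku_0]$. We get
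\[
\int_\Gamma w_1|\phi|^{p+1}d\mu\les K^2\mathcal D(T),\qquad\mathcal D(T)=\iint_{u\ge T/(2K),\ v\le2K\La T}\rho^{\ga-1}\ell\,dt\,dr\,d\om.
\]
Use \eqref{eq:A1} with $B=\alpha$ and $M=2C_0$. The exponent there equals $\ga_c-\ga$, so by \eqref{eq:Tstar},
\[
n(u_0)\les K^{-\sigma}+K^{2-p}+K\mathcal D(T)^{\frac12}.
\]

Fix $K$ so that the first two terms contribute at most $\ep/2$. For $T_i=KR(8K^2\La)^i$ the regions defining $\mathcal D(T_i)$ are disjoint. By \eqref{eq:bulk}, some $1\le i\le I$ has $\mathcal D(T_i)\les1/I$. Fix $I$ so that the last term then contributes at most $\ep/2$. Finally choose $p_1<p_0$ so close to $p_0$ that $T_*\ge1+\La T_I$ for $p_1<p\le p_0$. Then $n\le\ep$ on $[T_i,\La T_i]$, and Steps 2 and 1 complete the proof. \qed

\section{Proof of the scattering theorem}

In this section constants may depend on $\cE$ and $s$. Let $Q(t)=\|\nabb\phi(t)\|_{L^2}^2+\|r^{-1}\phi(t)\|_{L^2}^2$.

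\begin{Lem}\label{lem:slices}
We have $\int_0^\infty(1+t)^{\ga-1}Q(t)\,dt\les1$. For $t\ge1$ and $U\ge1$,
\begin{gather}
\|\psi(t,r,\cdot)\|_{L^2(\Sp)}^2\les u_+^{1-\ga},\qquad\int_{u_+\ge U}|\nabla\phi|^2dx\les U^{-\ga},\label{eq:s1}\\
\int_{v_+\ge U}\big(|L\phi|^2+r^{-2}\phi^2+|\phi|^{p+1}\big)dx\les U^{-\ga}.\label{eq:s2}
\end{gather}
For $t_2\ge t_1\ge2U$,
\begin{equation}\label{eq:s3}
\int_{|u|\le U}\|\psi(t_1,t_1-u,\cdot)-\psi(t_2,t_2-u,\cdot)\|^2_{L^2(\Sp)}du\les Ut_1^{1-\ga}.
\end{equation}
\end{Lem}
\begin{proof}
The bound for $Q$ is contained in \eqref{eq:bulk}. By \eqref{eq:slice}, $\int_{u_+\ge U}|\pa_r\psi|^2dr\,d\om\les U^{-\ga}$. Integrate $\pa_r\psi$ over dyadic intervals in $u_+$, starting from $r=0$ if $u\ge0$ and from $r=\infty$ if $u<0$. This gives the first bound in \eqref{eq:s1}.

That bound controls $\int r^{-2}\psi^2dr\,d\om$ by $V^{-\ga}$ on $\{r\ge t/2,\ v_+\sim V\}$. On $\{r\le t/2\}$ the one dimensional Hardy inequality controls it by $t^{-\ga}$. The rest of \eqref{eq:s1} and \eqref{eq:s2} now follows from \eqref{eq:slice}. Finally, \eqref{eq:s3} follows from \eqref{eq:out} and Cauchy--Schwarz.
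\end{proof}

By \eqref{eq:s3}, $\psi(t,t-u,\om)$ converges in $L^2_{loc}(\R\times\Sp)$ to a radiation field $\Phi(u,\om)$. By weak compactness, $\pa_u\Phi\in L^2$. We will use the identity
\begin{equation}\label{eq:dt}
\pa_th=(Lh+2r^{-1}h)-\operatorname{div}(\om h).
\end{equation}

\subsection*{The case $1-\frac\ga2<s<1$}
Let $\ep>0$. By \eqref{eq:s1}, a smooth dyadic piece of $\phi(t)$ with $u_+\sim U$ has $L^2$ norm $\les U^{1-\ga/2}$ and $\dot H^1$ norm $\les U^{-\ga/2}$. Its $\dot H^s$ norm is thus $\les U^{1-s-\ga/2}$, which is summable. So there is a compactly supported cutoff $\chi(u)$ such that, for all $t\ge1$,
\[
\|(1-\chi)\phi\|_{\dot H^s}\le\ep,\qquad\|\chi\phi\|_{\dot H^1}\les1,\qquad\|\pa_u(\chi\Phi)\|_{L^2}\les1.
\]
Mollify $\chi\Phi$ to get $\Phi_\ep\in C_c^\infty(\R\times\Sp)$ with $\|\Phi_\ep-\chi\Phi\|_{L^2}\le\ep^{1/(1-s)}$ and $\|\pa_u\Phi_\ep\|_{L^2}\les1$. For large $t$ put $z=r^{-1}\Phi_\ep(t-r,\om)$. Then
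\[
\limsup_{t\to\infty}\|\chi\phi-z\|_{L^2}\le\ep^{1/(1-s)},\qquad\limsup_{t\to\infty}\|z\|_{\dot H^1}\les1.
\]
By interpolation, $h=\phi-z$ satisfies $\limsup_{t\to\infty}\|h\|_{\dot H^s}\les\ep$.

Hardy's inequality shows that multiplication by $\om$ is bounded on $\dot H^s$. By duality it also gives $\|G\|_{\dot H^{s-1}}\les\|r^{1-s}G\|_{L^2}$. By \eqref{eq:s2} and $Lz+2r^{-1}z=r^{-1}z$,
\[
\|r^{1-s}(Lh+2r^{-1}h)\|_{L^2}\les t^{1-s-\frac\ga2}+C_\ep t^{-s}\to0.
\]
Hence \eqref{eq:dt} gives $\limsup_{t\to\infty}\|\phi[t]-z[t]\|_{\cH^s}\les\ep$.

Since $\Box z=r^{-3}\Delta_\om\Phi_\ep$, we have $\|\Box z\|_{\dot H^{s-1}}\le C_\ep t^{-1-s}$. So $\mathbf L(-t)z[t]$ converges in $\cH^s$. As $\ep$ is arbitrary and $\mathbf L(t)$ is unitary, $\mathbf L(-t)\phi[t]$ is Cauchy in $\cH^s$. Its limit does not depend on $s$, and it lies in $\cH^1$ by conservation of energy.

\subsection*{The case $s=1$}
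Decreasing $\ga$, we may assume that $\ga=\frac{5-p}2$. Let $0\le\beta\le1$ be a smooth radial function, equal to $1$ on $|\zeta|\le1$ and to $0$ on $|\zeta|\ge2$. For $N\ge1$ let $P_N$ be the Fourier multiplier with symbol $\beta(\zeta/N)$, and set
\[
e_N(t)=\|\phi[t]\|_{\cH^1}^2-\|P_N\phi[t]\|_{\cH^1}^2.
\]
In view of the convergence in $\cH^s$, it suffices to prove that
\begin{equation}\label{eq:tight}
\lim_{N\to\infty}\limsup_{t\to\infty}e_N(t)=0.
\end{equation}

\emph{Early times.} Apply the Gagliardo--Nirenberg inequality $\|h\|_{L^6}^3\les\prod_{i=1}^3\|\pa_ih\|_{L^2}$ in polar coordinate patches on each dyadic shell, and sum. One derivative is radial, two are angular, and the cutoffs produce $r^{-1}\phi$. This gives
\[
\|\phi\|_{L^6}^3\les\|\nabla\phi\|_{L^2}\,Q\les Q.
\]
Write $\delta_y\phi=\phi(\cdot+y)-\phi$. For $|y|\le1/N$, H\"older's inequality and interpolation give
\[
\|\delta_yF\|_{L^2}\les\|\phi\|_{L^6}^{p-1}\|\delta_y\phi\|_{L^{6/(4-p)}}\les\|\phi\|_{L^6}^{\frac{3(p-1)}2}\|\delta_y\phi\|_{L^2}^{\frac{3-p}2}\les N^{-\frac{3-p}2}Q^{\frac{p-1}2}.
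\]
Averaging in $y$ shows that $\|\widehat F\|_{L^2(|\zeta|\ge N)}$ obeys the same bound. By the energy inequality,
\begin{equation}\label{eq:early}
e_N(T)^{\frac12}\le e_N(0)^{\frac12}+CN^{-\frac{3-p}2}\int_0^TQ^{\frac{p-1}2}dt.
\end{equation}
Since $\ga-1=\frac{3-p}2$, H\"older's inequality gives, for any $T_0\le T$,
\[
\int_{T_0}^TQ^{\frac{p-1}2}dt\les\Big(\int_{T_0}^\infty t^{\ga-1}Q\,dt\Big)^{\frac{p-1}2}T^{(\ga-1)\frac{3-p}2}.
\]
The first factor tends to zero as $T_0\to\infty$. So the integral in \eqref{eq:early} is $o(T^{(\ga-1)(3-p)/2})$ as $T\to\infty$. Fix $\La\ge1$ and define $T_N$ by $T_N^{\ga-1}=\La N$. Then $e_N(T_N)\to0$ as $N\to\infty$.

\medskip
\emph{Late times.} By \eqref{eq:dt}, Bernstein's inequality and \eqref{eq:s2}, for $t\ge1$,
\[
\|P_N^2\pa_t\phi\|_{L^{p+1}}\les N\|\phi\|_{L^{p+1}}+N^{\frac32-\frac3{p+1}}\|L\phi+2r^{-1}\phi\|_{L^2}\les Nt^{-\frac\ga{p+1}}.
\]
Therefore
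\[
\Big|\frac d{dt}\|P_N\phi[t]\|^2_{\cH^1}\Big|=2\Big|\int F\,P_N^2\pa_t\phi\,dx\Big|\les Nt^{-\ga}.
\]
Conservation of energy and \eqref{eq:s2} now give, for $t\ge T_N$,
\[
e_N(t)\le e_N(T_N)+CT_N^{-\ga}+CNT_N^{1-\ga}=e_N(T_N)+CT_N^{-\ga}+C\La^{-1}.
\]
Letting $N\to\infty$ and then $\La\to\infty$ proves \eqref{eq:tight}, and with it Theorem \ref{thm:scat}. \qed

\begin{Remark}\label{rem:sharp}
Let $\ga\ge\frac{5-p}2$. If $\Phi=0$, we can take $z=0$ above, so the scattering state vanishes. Convergence in $\cH^1$ and the decay of the potential energy then force $\phi=0$. Thus every nonzero solution has $\Phi\ne0$, and hence $\liminf_{t\to\infty}t\|\phi(t)\|_{L^\infty}>0$.
\end{Remark}

\end{document}
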